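\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\px}{\partial_x}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\op}{\mathbf{op}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\title[Uniqueness from two times for higher order KdV equations]{The optimal exponent for uniqueness from two times in higher order KdV equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider nonlinear dispersive equations of odd order $p\ge5$, including the KdV hierarchy. We prove that two solutions coincide if their difference decays like $\exp(-ax_+^{p/(p-1)})$ at two times, with $a$ above an explicit threshold. The exponent is optimal and replaces the exponent $4/3+\varepsilon$ of Dawson and Isaza. For $p=5$ this solves a problem of Isaza, Linares and Ponce. For the underlying linear equations we find the best constant and the critical decay rates of the coefficients of order at most $p-2$.
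\end{abstract}

\maketitle

\section{Introduction and main results}

Many models of long waves are $p$-evolution equations of odd order $p$ of the form
\begin{equation}\label{NL}
\partial_tu+\px^pu+F(u,\px u,\dots,\px^{p-1}u)=0,\qquad (t,x)\in[0,T]\times\R .
\end{equation}
For $p=3$ the basic example is the KdV equation. For $p=5$ one finds the Kawahara equation $\partial_tu+\px^5u+c\,\px^3u+u\px u=0$ and the equation
$$\partial_tu+\px^5u-10u\px^3u-20\px u\,\px^2u+30u^2\px u=0$$
of the KdV hierarchy. The member of order $p$ of this hierarchy contains the term $u\px^{p-2}u$.

We ask how fast the difference of two distinct solutions of \eqref{NL} can decay as $x\to+\infty$ at both times $t=0$ and $t=T$. This difference is annihilated by a linear operator
\begin{equation}\label{L}
L=\partial_t+\px^p+\sum_{k=0}^{p-1}a_k(t,x)\px^k .
\end{equation}
The fundamental solution of $\partial_t+\px^p$ decays on one side like $\exp(-c|x|^{p/(p-1)})$, so the natural candidate for the critical exponent is $p/(p-1)$.

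For third order equations, uniqueness from the supports at two times is due to Zhang \cite{Zh} and to Kenig, Ponce and Vega \cite{KPV3}. Escauriaza, Kenig, Ponce and Vega \cite{EKPV1} then reached the natural exponent $3/2$. Dawson \cite{Da} for $p=5$ and Isaza \cite{Is} for all odd $p$ obtained the exponent $p/(p-1)$ when $F$ contains derivatives of order at most $(p-1)/2$. Equations of even order with a bounded potential are treated in \cite{HHZ}. For the KdV hierarchy, however, the results of \cite{Da,Is} require the exponent $4/3+\varepsilon$, whatever the value of $p\geq5$. We recall Dawson's result in the form given in \cite{ILP}, with $x_+=\max\{x,0\}$.

\medskip
\noindent{\bf Theorem.} {\it Let $p=5$ and let $F$ be a polynomial in $u,\dots,\px^3u$ without constant and linear terms. If $u_1,u_2\in C([0,T];H^6\cap L^2(|x|^3dx))$ solve \eqref{NL} and $u_1-u_2$ belongs at two different times to $L^2(\exp(x_+^{4/3+\varepsilon})dx)$ for some $\varepsilon>0$, then $u_1=u_2$.}

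\medskip
Isaza, Linares and Ponce \cite{ILP} proved that decay with exponent $5/4$ persists for a large class of these equations. In Remark (iii) following their Theorem 1.4 they state as an open problem whether $4/3$ can be replaced by $5/4$ for every such polynomial.

The origin of the number $4/3$ is simple. A Carleman weight with slope $\lambda$ on an interval of length $R$ has convexity of size $\lambda/R$, and the corresponding estimate gains the factor $(\lambda/R)^{1/2}\lambda^{p-1-k}$ on the derivative of order $k$. To absorb a bounded coefficient $a_{p-2}$ one needs $\lambda^3\gg R$. The exponent of the weight is then $\lambda R\gg R^{4/3}$.

We remove this obstruction by means of an idea from the well-posedness theory of $p$-evolution equations. Arias Junior, Ascanelli, Cappiello and Machado \cite{AACM}, developing a method of Kajitani and Baba \cite{KB}, conjugate the operator by an exponential whose exponent contains one term for each lower order level. That term is a primitive of the decay profile of the coefficient, multiplied by a power of the frequency and cut off at $|x|\sim|\xi|^{p-1}$. A time dependent factor takes care of the region beyond the cut-off. We insert such a sum in a Carleman weight, with the slope $\lambda$ in place of the frequency and with second primitives of the squared profiles. It supplies convexity where the coefficients are large, and it does not change the weight to leading order.

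Throughout the paper
$$p=2m+1\ge5,\qquad n=p-1=2m,\qquad q=\frac p{p-1},\qquad \kappa=n\,p^{-q},$$
so that $p(q\kappa)^n=1$. We write $[f]_s=(\sum_{k\le s}|\px^kf|^2)^{1/2}$, $\jx=(1+x^2)^{1/2}$ and $I_\nu=[\nu,\nu+1]$. For $A,B>0$ we set
$$X^s_A=\{f\in H^s(\R):\ e^{Ax_+^q}[f]_s\in L^2(\R)\},$$
\begin{equation}\label{Tp}
T_p(A,B)=\min_{0\le\omega\le\pi/n}\ \frac1{\cos\omega}\left\{\Big(\frac\kappa A\Big)^n\cos^p\frac{\pi+\omega}p+\Big(\frac\kappa B\Big)^n\cos^p\frac\omega p\right\}.
\end{equation}
In particular $T_p(A,B)<(\kappa/A)^n+(\kappa/B)^n$. Our main result is the following.

\begin{theorem}\label{thm1}
Let $F$ be real and smooth, and let $u_1,u_2$ be real solutions of \eqref{NL}. Assume one of the following conditions:
\begin{itemize}
\item[(a)] $F(0)=0$, $\nabla F(0)=0$ and $u_1,u_2\in C([0,T];H^{p+1}\cap L^2(|x|^{2p}dx))$;
\item[(b)] $p=5$, $F=F(u,\dots,\px^3u)$, $F(0)=0$, $\nabla F(0)=0$ and $u_1,u_2\in C([0,T];H^6\cap L^2(|x|^3dx))$;
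\item[(c)] $u_1,u_2\in C([0,T];H^{p+m})$ and, for some real smooth function $G(y_0,\dots,y_{m-1})$,
$$F=\px\sum_{j<m}(-\px)^j\big\{(\partial_{y_j}G)(u,\dots,\px^{m-1}u)\big\}.$$
\end{itemize}
Let $w=u_1-u_2$. If $w(0)\in X_A^m$, $w(T)\in X_B^m$ and $T>T_p(A,B)$, then $u_1=u_2$. In particular $u_1=u_2$ if
\begin{equation}\label{L2data}
e^{ax_+^{p/(p-1)}}w(0),\ e^{ax_+^{p/(p-1)}}w(T)\in L^2(\R)\quad\text{for some } a\ge 2^q\kappa\, T^{-1/n}.
\end{equation}
\end{theorem}

Case (b) solves the problem of \cite{ILP} in the class of solutions in which it was posed. Case (c) needs no weight on the solutions. It contains the Kawahara equation and all the higher equations of the KdV hierarchy, whose Hamiltonians take the required form after integration by parts, cf. \cite{Lax}. Equations with $-\px^p$ in place of $\px^p$ reduce to \eqref{NL} by $t\mapsto T-t$, which exchanges $A$ and $B$. The exponent $p/(p-1)$ cannot be lowered, see Remark \ref{remopt}.

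Theorem \ref{thm1} rests on a linear result in which the coefficients need no regularity.

\begin{theorem}\label{thm2}
Let the coefficients of \eqref{L} be complex valued, measurable and bounded. For $m<k\le p-1$ assume that there exist $c_k\in\C$, $C>0$ and $(\gamma_\nu)\in\ell^2(\Z)$ such that
\begin{equation}\label{coef}
|a_k(t,x)-c_k|\le C\jx^{-\sigma_k}+\gamma_\nu\quad\text{on }[0,T]\times I_\nu,\ \nu\in\Z,\qquad\text{where }\ \sigma_k>\frac{2k-p}{2(p-1)}.
\end{equation}
Let $u\in C([0,T];H^p)$ satisfy $Lu=0$ and
\begin{equation}\label{expdec}
\sup_{0\le t\le T}\|e^{\eta x}u(t)\|_{L^2}<\infty\quad\text{for every }\eta>0 .
\end{equation}
If $u(0)\in X^m_A$, $u(T)\in X^m_B$ and $T>T_p(A,B)$, then $u=0$.
\end{theorem}

In the situations of Theorem \ref{thm1}, condition \eqref{expdec} follows from the decay of the data, see Proposition \ref{persist}. The two thresholds in Theorem \ref{thm2} are sharp.

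\begin{theorem}\label{thm3}
Let $A,B,T>0$. In each of the following cases there exist an operator \eqref{L} with bounded coefficients and a nonzero solution $u\in C([0,T];H^\infty)$ of $Lu=0$ which satisfies \eqref{expdec}, $u(0)\in X_A^m$ and $u(T)\in X_B^m$.
\begin{itemize}
\item[(i)] $T\le T_p(A,B)$. Here $a_0$ is the only nonzero coefficient.
\item[(ii)] $T$ is arbitrary, $m<k\le p-2$ and $0\le\sigma<\frac{2k-p}{2(p-1)}$. Here $a_0$ and $a_k$ are the only nonzero coefficients, $|a_k|\le C\jx^{-\sigma}$, and for every $s$
$$[u]_s\le C_s\exp(-cx_+^{1+\beta}),\qquad \beta=\frac{1-2\sigma}{2(p-k)-1}>\frac1{p-1}.$$
\end{itemize}
\end{theorem}

\begin{remark}
For $k=p-2$ and $\sigma=0$ we have $1+\beta=4/3$. Hence an argument which uses only the boundedness of $a_{p-2}$ cannot go below the exponent $4/3$. We do not treat equality in the condition on $\sigma_k$, and we do not claim that $T_p$ is the best constant for each individual nonlinear equation.
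\end{remark}

\begin{remark}
Several other ingredients have known antecedents. Condition \eqref{pc} below is the pseudoconvexity of H\"ormander \cite[Ch.~28]{Ho} in an anisotropic form, cf. \cite{Isak}. Weights whose convexity is adapted to the coefficients occur for elliptic equations in \cite{KT}. The gradual improvement of a decay rate, and the role of solutions with a complex shift in time, come from the work \cite{EKPV2} on the Schr\"odinger equation. Proposition \ref{persist} combines Kato's truncated weights \cite{Ka} with a modified energy, cf. \cite{KP}. The example in Theorem \ref{thm3}(ii) uses the method of Pli\'s \cite{Pl} and Meshkov \cite{Me}.
\end{remark}

Section \ref{sec2} contains two elementary tools. We define the change of variable in Section \ref{sec3} and conjugate the operator in Section \ref{sec4}. The lower bounds of Section \ref{sec5} give a Carleman estimate. The last three sections contain the proofs of the theorems.

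\section{Quadratic forms with a large parameter}\label{sec2}

We denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the scalar product and the norm of $L^2(\R_x)$, and we set $D=-i\px$. On every interval $I$ of length at least $1$ we have, for integers $0\le r\le k\le s$ with $r<s$,
\begin{equation}\label{interp}
\|f\|_{H^k(I)}\le C\|f\|_{H^r(I)}^{\frac{s-k}{s-r}}\|f\|_{H^s(I)}^{\frac{k-r}{s-r}},\qquad \|f\|_{L^\infty(I)}^2\le C\|f\|_{L^2(I)}\|f\|_{H^1(I)},
\end{equation}
with constants independent of $I$. For $\lambda\ge1$ we use the pointwise quantity
$$|v|_\lambda^2=\sum_{k=0}^n\lambda^{2(n-k)}|\px^kv|^2 .$$
We need the following form of G{\aa}rding's inequality.

\begin{lemma}\label{garding}
Let $b_{jk}$, $0\le j,k\le n$, be functions on an interval $I$ such that $|b_{jk}|\le C_0$, $|b_{jk}'|\le C_0/\lambda$ and $\Re\sum b_{jk}(x)\xi^{j+k}\ge c_0\langle\xi\rangle^{2n}$ for $\xi\in\R$, with $c_0>0$. If $\lambda\ge\lambda_0(c_0,C_0)$, then
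$$\Re\sum_{j,k}\lambda^{2n-j-k}\int b_{jk}\,D^jv\,\overline{D^kv}\,dx\ge\frac{c_0}2\int|v|_\lambda^2\,dx,\qquad v\in C_0^\infty(I).$$
\end{lemma}

\begin{proof}
Choose a real $\chi\in C_0^\infty(\R)$ whose integer translates $\chi_\nu$ satisfy $\sum\chi_\nu^2=1$, and insert this sum on the left. Commute $\chi_\nu$ with the derivatives and freeze $b_{jk}$ at a point of $I\cap\operatorname{supp}\chi_\nu$. The total error is at most $C\lambda^{-1}\int|v|_\lambda^2$. By Plancherel's theorem the frozen forms add up to at least $c_0\sum_\nu\int|\chi_\nu v|_\lambda^2\ge(c_0-C\lambda^{-1})\int|v|^2_\lambda$.
\end{proof}

\section{Construction of a change of variable}\label{sec3}

In Sections \ref{sec3}--\ref{sec6} the operator $L$ satisfies the assumptions of Theorem \ref{thm2}. We put $c_k=0$ for $k\le m$. Since $(2k-p)/(2n)<1/2$, we may assume $\sigma_k<1/2$. The change of variable is $v=e^\psi u$, where
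\begin{equation}\label{psi}
\psi(t,x)=\lambda^p\phi(t,\lambda^{-n}x)+\Lambda(x),\qquad \Lambda=\sum_{k=m+1}^n\Lambda_k .
\end{equation}
Its two parts have different tasks.
\begin{itemize}
\item The phase $\phi(t,y)$ determines the decay that we can detect. Note that $\lambda^py^q=x^q$ when $y=\lambda^{-n}x>0$. Its pseudoconvexity controls the terms of order $k\le m$, and also the contribution of $\jx^{-\sigma_k}$ in the region $|x|\ge\lambda^n$.
\item The function $\Lambda_k$ controls the remaining part of the term of order $k$. It is $o(\lambda^p)$ for $|x|\le C\lambda^n$, so it affects neither the exponent nor the constant.
\end{itemize}
The function $\Lambda$ depends on $\lambda$ and on a parameter $M\ge1$. Up to the end of Section \ref{sec5}, positive constants $c,C$ are independent of $\lambda$ and $M$, provided $\lambda\ge\lambda_0(M)$. The symbols $O$ and $o$ refer to $\lambda\to\infty$. They are uniform in $t,x,v$ and may depend on $M$.

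\subsection{The functions $\Lambda_k$}
Let $\Gamma(x)=\sum_\nu\gamma_\nu^2/\cosh(x-\nu)$, which is integrable. We define
$$\Lambda_k(x)=M\lambda^{2(k-n)}\int_0^x(x-y)\Big\{\langle y\rangle^{-2\sigma_k}\langle\lambda^{-n}y\rangle^{-2}+\Gamma(y)\Big\}\,dy .$$

\begin{lemma}\label{Lambda}
The following estimates hold:
\begin{itemize}
\item[(i)] $0<\Lambda''\le CM$, and $|\Lambda^{(j)}|\le C_j\Lambda''$ for $j\ge2$;
\item[(ii)] $\Lambda'=o(\lambda)$ and $0\le\Lambda(x)\le o(\lambda)|x|$;
\item[(iii)] $\sum_{k=0}^n\lambda^{2(k-n)}|a_k-c_k|^2\le CM^{-1}\Lambda''+o(\lambda^{1-n})$.
\end{itemize}
\end{lemma}

\begin{proof}
Each derivative of $\jx^{-2\sigma_k}$, of $\langle\lambda^{-n}x\rangle^{-2}$ and of $1/\cosh x$ is bounded by a constant times the function itself. This gives (i).

Put $\delta_k=2n\sigma_k-(2k-p)>0$. Since $0<2\sigma_k<1$,
$$\int_\R\Lambda_k''\,dx\le CM\lambda^{2(k-n)}\big(\lambda^{n(1-2\sigma_k)}+1\big)\le CM(\lambda^{1-\delta_k}+1).$$
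Together with $\Lambda(0)=\Lambda'(0)=0$ this gives (ii).

In (iii), the terms with $k\le m$ are $O(\lambda^{-n})$. Let $k>m$. On $I_\nu$ we have $\gamma_\nu^2\le C\Gamma$. For $|x|\le\lambda^n$ we have $\lambda^{2(k-n)}\jx^{-2\sigma_k}\le2M^{-1}\Lambda_k''$. For $|x|\ge\lambda^n$ the same quantity is at most $\lambda^{1-n-\delta_k}$.
\end{proof}

\subsection{Admissible phases}
Let $J\subset[0,T]$ and $Y\subset\R$ be compact intervals, and let $\phi\in C^\infty(J\times Y)$ be real. For $\xi\in\R$ we put
$$\mu=\phi_y-i\xi,\quad V=p\mu^n,\quad \mathfrak s=\phi_t+\Re\mu^p,\quad \mathfrak h=\phi_{tt}+2\phi_{ty}\Re V+\phi_{yy}|V|^2 .$$
We call $\phi$ \emph{admissible} if, on $J\times Y\times\R$,
\begin{equation}\label{pc}
\phi_y>0,\qquad\text{and}\qquad \mathfrak h>0\ \text{ wherever }\ \mathfrak s=0 .
\end{equation}
We also call admissible, with $Y=\R$, the phases $\phi=y+f(t)$ with $f''>0$. They satisfy \eqref{pc}, and their derivatives do not depend on $y$.

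Since $p$ is odd, $\mathfrak s$ is a polynomial of degree $n$ in $\xi$ with leading coefficient $\pm p\phi_y$. Thus $\mathfrak h\langle\xi\rangle^{-2n}$ and $\mathfrak s^2\langle\xi\rangle^{-2n}$ extend continuously to $\xi=\pm\infty$, where the second function is positive. By compactness there exist $K,c_0>0$, depending only on $\phi$, such that
\begin{equation}\label{pc2}
\mathfrak h+K\mathfrak s^2\ge c_0\langle\xi\rangle^{2n}.
\end{equation}
Conversely \eqref{pc2} implies the second condition in \eqref{pc}. Hence for compact $Y$ admissibility is stable under small $C^2$ perturbations.

\subsection{The self-similar phases}
For $z=re^{i\vartheta}$ with $r>0$ and $0<\vartheta<\pi$ we set
$$\mathcal B(z)=(\Re z^{-1/n})^{-n}=\frac r{\cos^n(\vartheta/n)} .$$
Then $\Im z\le|z|\le\mathcal B(z)\le C|z|$. Moreover
\begin{equation}\label{support}
\Re(e^{-i\omega}z)\le\mathcal B(z)\cos^p(\omega/p),\qquad 0\le\omega\le3\pi/2 .
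\end{equation}
Indeed, if the left side is positive then $|\omega-\vartheta|<\pi/2$, and the concavity of $\log\cos$ gives $\cos^n(\vartheta/n)\cos(\omega-\vartheta)\le\cos^p(\omega/p)$.

\begin{lemma}\label{selfsim}
Let $\Im z>0$, $0<\varepsilon<1$ and
\begin{equation}\label{alpha}
\alpha_z(t)=\kappa\,\big(\mathcal B(t+z)-\varepsilon\Im z\big)^{-1/n}.
\end{equation}
Then $\phi=\alpha_z(t)y^q$ is admissible on $[0,T]\times Y$ for every compact interval $Y\subset(0,\infty)$.
\end{lemma}

\begin{proof}
Consider first $\phi=\kappa\,b(t)^{-1/n}y^q$ with any smooth $b>0$. Write $\mu=\phi_y(1+is)$ with $s\in\R$, and put $W=(1+is)^n$, $g(s)=\Re(1+is)^p$. From $p\phi_y^n=y/b$ we get $V=yW/b$ and
$$\mathfrak s=\frac\phi{nb}\big(g(s)-b'\big),\qquad \mathfrak h=\frac{p\,\phi}{n^2b^2}\Big(|b'-W|^2-\frac np\,bb''\Big).$$
Since $g-W=-(s+i)\Im W$ and $g'=-p\Im W$, condition \eqref{pc} becomes
\begin{equation}\label{ode}
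pn\,bb''<(1+s^2)g'(s)^2\qquad\text{whenever }g(s)=b'.
\end{equation}

Now let $t+z=re^{i\vartheta}$, $\tilde b(t)=\mathcal B(t+z)$ and $s_0=\tan(\vartheta/n)$. We have $r'=\cos\vartheta$, $\vartheta'=-r^{-1}\sin\vartheta$ and $g'(s_0)=-p\sin\vartheta/\cos^n(\vartheta/n)$. It follows that
\begin{equation}\label{equality}
\tilde b'=\frac{\cos(p\vartheta/n)}{\cos^p(\vartheta/n)}=g(s_0),\qquad pn\,\tilde b\,\tilde b''=(1+s_0^2)g'(s_0)^2>0 .
\end{equation}
Hence $b=\tilde b-\varepsilon\Im z$ satisfies the inequality in \eqref{ode} at $s=s_0$.

It remains to consider the other roots of $g(s)=g(s_0)$. The function $g$ is even and strictly decreasing on $[0,\tan(\pi/n)]$, so all these roots satisfy $|s|\ge s_0$. Direct differentiation gives $(1+s^2)g''-2nsg'+png=0$, and therefore
$$\frac d{ds}\big\{(1+s^2)g'^2+pn\,g^2\big\}=(4n+2)\,s\,g'^2 .$$
The expression in braces is thus even and increasing in $|s|$. Consequently $(1+s^2)g'(s)^2\ge(1+s_0^2)g'(s_0)^2$ at every root, and \eqref{ode} follows.
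\end{proof}

\section{Conjugation of the operator $L$}\label{sec4}

Fix an admissible phase $\phi$. In this section $v$ is of class $H^1$ in $t$, smooth in $x$, and supported in $J\times E$, where $E$ is a compact subset of the interior of $\lambda^nY$. We set
$$Z=\psi_x-\px,\qquad Q=Z^p-\sum_kc_k(-Z)^k,\qquad L_\psi=\partial_t-\psi_t-Q .$$
Since $e^\psi\px e^{-\psi}=-Z$,
\begin{equation}\label{conj}
e^\psi Le^{-\psi}=L_\psi+\sum_{k=0}^n(a_k-c_k)(-Z)^k .
\end{equation}

Let $\mathcal M=\psi_t+Q$, and let $S$ and $\mathcal A$ be its symmetric and skew-symmetric parts in $L^2(\R_x)$. Expanding the square of $L_\psi v=(v_t-\mathcal Av)-Sv$ we get
$$\|L_\psi v\|^2\ge\|Sv\|^2-\frac d{dt}\langle Sv,v\rangle+\langle S_tv,v\rangle+\frac12\langle[\mathcal M^*,\mathcal M]v,v\rangle ,$$
where the subscript $t$ on an operator denotes differentiation of its coefficients. From $[\psi_t,Z]=\psi_{tx}=Z_t$ we obtain $[\psi_t,Q]=Q_t$ and $[Q^*,\psi_t]=Q_t^*$. Hence
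\begin{equation}\label{energy}
\|L_\psi v\|^2+\frac d{dt}\langle Sv,v\rangle\ge\mathcal E(v),
\end{equation}
where
$$\mathcal E(v)=\|Sv\|^2+\langle\psi_{tt}v,v\rangle+2\Re\langle Q_tv,v\rangle+\frac12\langle[Q^*,Q]v,v\rangle .$$

We shall compare $\mathcal E(v)$ with
$$\mathcal N(v)=\int\varrho\,|v|_\lambda^2\,dx,\qquad\varrho=\lambda^{1-n}+\Lambda''=O(1).$$
By Lemma \ref{Lambda},
$$\psi_x=\lambda(\phi_y+o(1)),\qquad\psi_{xx}=\lambda^{1-n}\phi_{yy}+\Lambda'',\qquad|\px^j\psi|\le C_j\varrho\quad(j\ge2).$$
Moreover $\psi_t=\lambda^p\phi_t$, $\psi_{tt}=\lambda^p\phi_{tt}$, $\psi_{tx}=\lambda\phi_{ty}$, and all $x$-derivatives of $\psi_{tx}$ are $O(1)$. For a polynomial $a=\sum_k d_k(t,y)\xi^k$ we write $\op(a)=\sum_kd_k(t,\lambda^{-n}x)\lambda^{-k}D^k$. We now examine the terms one at a time.

\begin{itemize}
\item {\bf The powers of $Z$.} By induction on $l$,
\begin{equation}\label{powers}
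Z^l=\lambda^l\op(\mu^l)+\sum_{k<l}o(\lambda^{l-k})\px^k ,
\end{equation}
and the same holds for $Z^*=\psi_x+\px$ with $\bar\mu$ in place of $\mu$. The vectors $(\lambda^{-k}Z^kv)_{k\le n}$ and $(\lambda^{-k}\px^kv)_{k\le n}$ are thus related by a triangular matrix with diagonal entries $\pm1$ and all entries bounded by $C$. Therefore
\begin{equation}\label{equiv}
c|v|_\lambda^2\le\sum_{k=0}^n\lambda^{2(n-k)}|Z^kv|^2\le C|v|_\lambda^2 .
\end{equation}

\item {\bf The operator $S$.} The derivatives of order $p$ cancel in $Z^p+Z^{*p}$, so $S$ has order $n=2m$. By \eqref{powers},
\begin{equation}\label{S}
Sv=\lambda^p\op(\mathfrak s)v+o(\lambda)|v|_\lambda .
\end{equation}
The coefficients of $S$ and their $x$-derivatives are $O(\lambda^p)$. Integration by parts gives
\begin{equation}\label{bdry}
|\langle Sv,v\rangle|\le O(\lambda^p)\|v\|_{H^m}^2 .
\end{equation}

\item {\bf The operator $Q_t$.} We have $(Z^p)_t=\sum_{j=0}^nZ^j\psi_{tx}Z^{n-j}$. Moving $\psi_{tx}$ to the left produces an error $O(1)|v|_\lambda$, and the lower order terms of $Q$ contribute an error of the same size. Hence
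\begin{equation}\label{Qt}
Q_tv=\lambda^p\phi_{ty}\,\op(V)v+o(\lambda)|v|_\lambda .
\end{equation}

\item {\bf The commutator $[Q^*,Q]$.} Since $[Z^*,Z]=2\psi_{xx}$,
$$[Z^{*p},Z^p]=2\sum_{i,j=0}^nZ^{*i}Z^j\,\psi_{xx}\,Z^{n-j}Z^{*(n-i)} .$$
We reorder each term into $Z^{*n}\psi_{xx}Z^n$. The resulting errors, and the contributions of the constants $c_k$, are linear combinations of products of at most $2n-1$ factors $Z,Z^*$ and at least one factor $\px^j\psi$ with $j\ge2$. Such a product has the form $\sum_{k\le2n-1}w_k\px^k$, where $w_k$ and all its $x$-derivatives are $O(\lambda^{2n-1-k})\varrho$. Integrating by parts $k-n$ times when $k>n$, we see that its quadratic form is $O(\lambda^{-1})\mathcal N(v)$. Thus
\begin{equation}\label{comm}
\frac12\langle[Q^*,Q]v,v\rangle=p^2\int(\lambda^{1-n}\phi_{yy}+\Lambda'')|Z^nv|^2dx+O(\lambda^{-1})\mathcal N(v).
\end{equation}
\end{itemize}

Let $K$ be as in \eqref{pc2}. For large $\lambda$ we have $\|Sv\|^2\ge K\lambda^{-p}\|Sv\|^2$. We insert \eqref{S}, \eqref{Qt} and \eqref{comm} in $\mathcal E(v)$, and we use \eqref{powers} in the term containing $\phi_{yy}$. Since $|v|\le\lambda^{-n}|v|_\lambda$, all the pointwise errors are $o(\lambda^{1-n})|v|_\lambda^2$. We obtain
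\begin{equation}\label{split}
\mathcal E(v)\ge\lambda^p\mathcal Q(v)+p^2\int\Lambda''|Z^nv|^2dx-o(1)\mathcal N(v),
\end{equation}
where
$$\mathcal Q(v)=\int\Big\{\phi_{tt}|v|^2+2\phi_{ty}\Re\big(\bar v\,\op(V)v\big)+\phi_{yy}|\op(V)v|^2+K|\op(\mathfrak s)v|^2\Big\}dx .$$

\section{Estimates from below}\label{sec5}

The first two terms on the right of \eqref{split} are positive separately.

\begin{itemize}
\item {\bf The contribution of the phase.} The form $\lambda^{2n}\mathcal Q$ is of the type considered in Lemma \ref{garding}. Its symbol is $\mathfrak h+K\mathfrak s^2$, and its coefficients are smooth functions of $(t,\lambda^{-n}x)$ which do not involve $M$. By \eqref{pc2},
$$\lambda^p\mathcal Q(v)\ge c\,\lambda^{1-n}\int|v|_\lambda^2\,dx .$$

\item {\bf The contribution of $\Lambda$.} We have $\psi_x\ge c\lambda$ and, by Lemma \ref{Lambda}(i), $(\Lambda''\psi_x)_x=O(\lambda)\Lambda''$. Hence for every smooth $f$ supported in $E$
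$$\int\Lambda''|Zf|^2=\int\Lambda''\big(\psi_x^2|f|^2+|f'|^2\big)+\int(\Lambda''\psi_x)_x|f|^2\ge c\lambda^2\int\Lambda''|f|^2 .$$
We apply this to $f=Z^{n-1}v,\dots,Zv,v$ and use \eqref{equiv}. The result is
$$\int\Lambda''|Z^nv|^2dx\ge c\int\Lambda''|v|_\lambda^2\,dx .$$
\end{itemize}

Therefore $\mathcal E(v)\ge c_*\mathcal N(v)$ for $\lambda\ge\lambda_0(M)$, with $c_*>0$ independent of $M$. On the other hand, the Cauchy--Schwarz inequality, \eqref{equiv} and Lemma \ref{Lambda}(iii) give
$$2\,\Big\|\sum_k(a_k-c_k)(-Z)^kv\Big\|^2\le\big(C_*M^{-1}+o(1)\big)\mathcal N(v),$$
with $C_*$ independent of $M$. We now fix
$$\boxed{M\ge4C_*/c_*}$$
and then take $\lambda$ large. From \eqref{conj} and \eqref{energy} we conclude that
\begin{equation}\label{diffineq}
\frac{c_*}2\,\mathcal N(v)\le2\|e^\psi Le^{-\psi}v\|^2+\frac d{dt}\langle Sv,v\rangle .
\end{equation}

\begin{proposition}\label{carleman}
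Let $\phi$ be admissible on $J\times Y$, $J=[t_1,t_2]$. There exist $M$ and $\lambda_0$ such that, for $\lambda\ge\lambda_0$ and $\psi$ given by \eqref{psi},
$$\int_J\!\int e^{2\psi}[u]_n^2\,dx\,dt\le\lambda^{3p}\Big\{\int_J\!\int e^{2\psi}|Lu|^2dx\,dt+\sum_{i=1}^2\int e^{2\psi(t_i,x)}[u(t_i)]_m^2\,dx\Big\}$$
for all $u\in C(J;H^p)\cap H^1(J;L^2)$ supported in $J\times E$, where $E$ is any compact subset of the interior of $\lambda^nY$.
\end{proposition}

\begin{proof}
The coefficients are bounded, so by mollification we may assume that $u$ is smooth in $x$. Put $v=e^\psi u$ and integrate \eqref{diffineq} over $J$. By \eqref{equiv} we have $\varrho|v|_\lambda^2\ge c\lambda^{1-n}e^{2\psi}[u]_n^2$. By \eqref{bdry} we have $|\langle Sv,v\rangle|\le O(\lambda^{p+n})\int e^{2\psi}[u]_m^2\,dx$. This gives the estimate with a factor $O(\lambda^{3n})$, which is at most $\lambda^{3p}$ for large $\lambda$.
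\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec6}

By the equation, $u\in H^1([0,T];L^2)$. By \eqref{expdec} and \eqref{interp} on the intervals $I_\nu$, we have $e^{\eta x_+}[u]_n\in L^2([0,T]\times\R)$ for all $\eta>0$. We call a function $\alpha\in C([0,T])$ a \emph{rate} if
$$\int_0^T\!\!\int_0^\infty e^{2\alpha(t)x^q}[u]_n^2\,dx\,dt<\infty .$$

\smallskip
\noindent{\bf Step 1. There is a positive rate.} Take $\phi=y+f(t)$ with $f''>0$ on $J=[t_1,t_2]$. By Lemma \ref{Lambda}(ii), $\lambda x\le\psi-\lambda^pf\le2\lambda x_+$ for large $\lambda$. We apply Proposition \ref{carleman} to $\chi(x/R)u$, where $\chi\in C_0^\infty$ equals $1$ near $0$, and let $R\to\infty$. The commutator term is bounded by $CR^{-1}[u]_n$ and disappears in the limit. Hence
\begin{equation}\label{linear}
\int_J\!\int e^{2\lambda x+2\lambda^pf(t)}[u]_n^2\,dx\,dt\le\lambda^{3p}\sum_{i=1}^2e^{2\lambda^pf(t_i)}\int e^{4\lambda x_+}[u(t_i)]_m^2\,dx .
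\end{equation}
Since $\sup_{x>0}(4\lambda x-2Ax^q)$ is a constant multiple of $\lambda^p$, and likewise for $B$, there is $C_0$ such that
\begin{equation}\label{ends}
\int e^{4\lambda x_+}[u(t)]_m^2\,dx\le e^{C_0\lambda^p},\qquad t\in\{0,T\},\quad\lambda\ge1 .
\end{equation}
With $J=[0,T]$ and $f=t^2$ we get $\iint e^{2\lambda x}[u]_n^2\le e^{C_1\lambda^p}$ for large $\lambda$. Choose $\lambda=\delta\nu^{1/n}$, where $C_1\delta^n=1$. Then $\int_0^T\int_{I_\nu}[u]_n^2\le e^{-\delta\nu^q}$ for large $\nu$. Thus the constant $\delta/4$ is a rate.

\smallskip
\noindent{\bf Step 2. A connected family of rates.} Since $T>T_p(A,B)$, we can choose $\omega\in[0,\pi/n]$, $b_0>(\kappa/A)^n$ and $b_1>(\kappa/B)^n$ such that
$$l_0:=b_0\cos^p\frac{\pi+\omega}p<T\cos\omega-b_1\cos^p\frac\omega p=:l_1 .$$
The set
$$\Omega=\{z\in\C:\ \Im z>0,\ \ l_0<-\Re(e^{-i\omega}z)<l_1\}$$
is convex and unbounded. By \eqref{support}, applied with the angles $\pi+\omega$ and $\omega$, we have $\mathcal B(z)>b_0$ and $\mathcal B(T+z)>b_1$ for $z\in\Omega$. Fix $\varepsilon>0$ with $(1-\varepsilon)b_0>(\kappa/A)^n$ and $(1-\varepsilon)b_1>(\kappa/B)^n$. The functions \eqref{alpha} then satisfy $\alpha_z(0)<A$ and $\alpha_z(T)<B$ for all $z\in\Omega$.

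We claim that for each $z\in\Omega$ there is $\delta>0$ such that
\begin{equation}\label{improve}
\alpha_z-\delta\ \text{ is a rate}\quad\Longrightarrow\quad\alpha_z+\delta\ \text{ is a rate}.
\end{equation}
Choose $\chi\in C_0^\infty(1,6)$ equal to $1$ on $[2,5]$. Choose a smooth $\chi_1$ with $|\chi_1|\le1$, equal to $1$ on $[3,4]$ and to $-1$ outside $(2,5)$. By Lemma \ref{selfsim} and the stability of admissibility, the phase
$$\phi=\big(\alpha_z(t)+2\delta\chi_1(y)\big)y^q$$
is admissible on $[0,T]\times[1,6]$ for small $\delta$. We also require $\alpha_z(0)+3\delta<A$ and $\alpha_z(T)+3\delta<B$.

Apply Proposition \ref{carleman} to $\chi(\lambda^{-n}x)u$. On the support of this function we have $x^q\ge\lambda^p$ and $\Lambda=o(\lambda^p)$. The function $L(\chi u)$ is bounded by $C[u]_n$ and is supported where $\chi_1=-1$. There $\psi\le(\alpha_z-\delta)x^q-\delta\lambda^p/2$. Likewise $\psi\le Ax^q-\delta\lambda^p/2$ at $t=0$, and $\psi\le Bx^q-\delta\lambda^p/2$ at $t=T$. If $\alpha_z-\delta$ is a rate, we get for large $\lambda$
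$$\int_0^T\!\!\int_{3\lambda^n}^{4\lambda^n}e^{2(\alpha_z+\delta)x^q}[u]_n^2\,dx\,dt\le C\lambda^{3p}e^{-\delta\lambda^p}.$$
Summation over $\lambda^n=(4/3)^j$ proves \eqref{improve}.

The map $z\mapsto\alpha_z$ is continuous with values in $C([0,T])$. By \eqref{improve}, the set of $z\in\Omega$ for which $\alpha_z$ is a rate is both open and closed in $\Omega$. It is nonempty by Step 1, because $\alpha_z\to0$ uniformly as $|z|\to\infty$. Hence $\alpha_z$ is a rate for every $z\in\Omega$.

\smallskip
\noindent{\bf Step 3. The solution vanishes at an intermediate time.} Let $J$ be a compact interval of positive length in $(l_0/\cos\omega,l_1/\cos\omega)\subset(0,T)$. For $\tau\in J$ and small $r>0$ the point $z=-\tau+ir$ lies in $\Omega$, and $\alpha_z(t)\ge cr^{-1/n}$ for $|t-\tau|\le r$. Covering $J$ by finitely many such intervals, we find
\begin{equation}\label{allN}
\int_J\!\int e^{2Nx_+^q}[u]_n^2\,dx\,dt<\infty\quad\text{for every }N .
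\end{equation}
Let $t_0$ be the midpoint of $J$, and let $\phi=K_1(e^{y-(t-t_0)^2}-1)$ on $J\times[-1,1]$. Then
$$\mathfrak h=\phi_y\big(|V-2(t-t_0)|^2-2\big),\qquad|V|\ge p\phi_y^n,$$
so $\phi$ is admissible if $K_1$ is large.

Take a smooth $\chi(t,y)$, supported in the interior of $J\times[-1,1]$ and equal to $1$ near $(t_0,0)$. On the compact set $\operatorname{supp}\nabla\chi\cap\{y\le0\}$ we have $\phi<0$. Hence there exist $\delta,N>0$ such that $\phi\le Ny_+^q-3\delta$ on $\operatorname{supp}\nabla\chi$. On the corresponding set of points $(t,x)$ we have $\psi\le Nx_+^q-2\delta\lambda^p$ for large $\lambda$. Choose $r>0$ so that $\chi=1$ and $\phi\ge-\delta$ for $|t-t_0|\le r$, $|y|\le r$. Proposition \ref{carleman}, applied to $\chi(t,\lambda^{-n}x)u$, and \eqref{allN} give
$$\int_{|t-t_0|\le r}\int_{|x|\le r\lambda^n}|u|^2\,dx\,dt\le C\lambda^{3p}e^{-2\delta\lambda^p}.$$
Letting $\lambda\to\infty$ we obtain $u(t_0)=0$.

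\smallskip
\noindent{\bf Step 4. Conclusion.} Use \eqref{linear} on $[t_0,T]$ with $f=N(T-t)^2$. The term at $t_0$ vanishes, so by \eqref{ends} the right side is at most $\lambda^{3p}e^{C_0\lambda^p}$. Letting $\lambda\to\infty$ we see that $u(t)=0$ for all $t\in[t_0,T]$ with $2N(T-t)^2>C_0$. Since $N$ is arbitrary and $C_0$ does not depend on it, $u=0$ on $[t_0,T]$. The choice $f=Nt^2$ gives $u=0$ on $[0,t_0]$. \qed

\section{Proof of Theorem \ref{thm1}}\label{sec7}

\subsection{Persistence of exponential decay}
Let
$$\mathcal L=(-1)^m\px^n+\sum_{i,j<m}(-\px)^i\,g_{ij}(t,x)\,\px^j,$$
where $g_{ij}=g_{ji}$ are real, and $\partial_tg_{ij}$ and $\px^lg_{ij}$, $0\le l\le m$, are bounded.

\begin{proposition}\label{persist}
Let $w\in C([0,T];H^p)$ be a real solution of $\partial_tw=\px\mathcal Lw+f$. Assume that
\begin{equation}\label{f}
|f|\le C_0\,\zeta\,[w]_n+h(t)\,\zeta^{1-1/n}[w]_{n-1},\qquad\zeta(x)=(1+x_+)^{-\sigma},
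\end{equation}
with $\sigma>1$ and $0\le h\in L^n(0,T)$. If $e^{\eta x_+}[w(0)]_m\in L^2$ for all $\eta>0$, then $w$ satisfies \eqref{expdec}.
\end{proposition}

\begin{proof}
For $\eta>4C_0$ and $N\ge0$ put
$$\theta(x)=\frac\eta{1+e^{x-N}}+\eta\jx^{-\sigma},\qquad\rho(x)=\exp\int_0^x\theta(y)\,dy .$$
Constants in this proof may depend on $\eta$ but not on $N$. We have $2C_0\zeta\le\theta\le2\eta$, $|\theta^{(j)}|\le C_j\theta$, and $|\rho^{(j)}|\le C_j\rho'$ for $j\ge1$. In particular $\rho$ and $\theta$ vary by a bounded factor on each $I_\nu$. For each $N$ the function $\rho$ is bounded. Moreover $\rho\le Ce^{\eta x_+}$ and $\lim_{N\to\infty}\rho\ge ce^{\eta x}$.

Let $\mathcal L_\rho=(-\px)^m\rho\,\px^m+\sum_{i,j<m}(-\px)^i\rho\, g_{ij}\px^j$. By \eqref{interp} on the intervals $I_\nu$, for a large constant $K_2$ the energy
$$E(t)=\langle(\mathcal L_\rho+K_2\rho)w,w\rangle$$
is comparable with $\int\rho[w]_m^2dx$. It is absolutely continuous, and
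$$E'\le2\langle(\mathcal L_\rho+K_2\rho)w,\ \px\mathcal Lw+f\rangle+CE .$$

The operator $\mathcal R=\mathcal L_\rho-\rho\mathcal L$ satisfies
$$|\mathcal Rw|+|\px\mathcal Rw-(-1)^mm\rho'\px^nw|\le C\rho'[w]_{n-1}.$$
Put $\mathcal I=\int\rho\,\theta^{1-1/n}[w]_n[w]_{n-1}\,dx$. Since $\rho'=\rho\theta\le C\rho\theta^{1-1/n}$, integration by parts gives
$$2\langle\mathcal L_\rho w,\px\mathcal Lw\rangle=-\int\rho'(\mathcal Lw)^2-2\langle\px\mathcal Rw,\mathcal Lw\rangle\le-p\int\rho'(\px^nw)^2+C\mathcal I$$
and
$$2\langle\rho w,\px\mathcal Lw\rangle=-2\langle\rho'w,\mathcal Lw\rangle+2\langle w_x,\mathcal Rw\rangle-2\langle w_x,\mathcal L_\rho w\rangle\le C\mathcal I+CE .$$
In the last step we used the symmetry of $g_{ij}$, which yields
$$-2\langle w_x,\mathcal L_\rho w\rangle=\int\rho'(\px^mw)^2+\sum_{i,j<m}\int(\rho g_{ij})_x\,\px^iw\,\px^jw .$$
Finally $|(\mathcal L_\rho+K_2\rho)w|\le\rho|\px^nw|+C\rho[w]_{n-1}$. By \eqref{f} and $2C_0\zeta\le\theta$, the contribution of $f$ is at most $\int\rho'(\px^nw)^2+C(1+h)\mathcal I$. Altogether
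$$E'\le-n\int\rho\,\theta\,(\px^nw)^2dx+C(1+h)\mathcal I+CE .$$

On each $I_\nu$, \eqref{interp} gives $\|w\|_{H^n}\|w\|_{H^{n-1}}\le C\|w\|_{H^n}^{2-2/n}\|w\|_{H^m}^{2/n}$ and $\|w\|_{H^n}\le C(\|\px^nw\|_{L^2}+\|w\|_{L^2})$. By Young's inequality, for every $\varepsilon>0$,
$$(1+h)\mathcal I\le\varepsilon\int\rho\,\theta\,(\px^nw)^2dx+C_\varepsilon(1+h^n)E .$$
Thus $E'\le C(1+h^n)E$. We apply Gronwall's inequality and let $N\to\infty$. By Fatou's lemma, $\sup_t\int e^{\eta x}w^2dx<\infty$ for all large $\eta$, and hence for all $\eta>0$.
\end{proof}

\subsection{The class $H^6\cap L^2(|x|^3dx)$}
In case (b), condition \eqref{f} asks for a decay rate larger than $3/4$, whereas interpolation at a fixed time gives only $5/8$. We fill the gap with the estimate of Kenig, Ponce and Vega \cite[Theorem 2.1]{KPV1}
\begin{equation}\label{strich}
\big\||D|^{3/4}e^{-t\px^5}g\big\|_{L^4_tL^\infty_x}\le C\|g\|_{L^2}.
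\end{equation}

\begin{lemma}\label{dawson}
Let $u$ be a solution as in case (b). Then $[u]_3\le C\jx^{-5/8}$ and $(1+x_+)^{7/9}[u]_3\in L^4(0,T;L^\infty(\R))$.
\end{lemma}

\begin{proof}
For $R\ge1$ let $\Omega_R=\{R/2\le|x|\le4R\}$. We have $\|u\|_{L^2(\Omega_R)}\le CR^{-3/2}$. By \eqref{interp}, uniformly in $t$,
$$\|[u]_k\|_{L^2(\Omega_R)}\le CR^{-(6-k)/4},\qquad\|[u]_k\|_{L^\infty(\Omega_R)}\le CR^{-(11-2k)/8},\qquad k\le5 .$$
This proves the first assertion.

Let $\chi_R=\chi(\cdot/R)$, where $\chi\in C_0^\infty(1/2,4)$ equals $1$ on $[1,2]$. Then $v=\chi_Ru$ solves
$$(\partial_t+\px^5)v=[\px^5,\chi_R]u-\chi_RF .$$
The $H^2$ norms of $v(0)$ and of the commutator term are at most $CR^{-1}$. Since $F$ vanishes to second order, $[F]_2\le C([u]_3[u]_5+[u]_4^2)$, and so $\|\chi_RF\|_{H^2}\le CR^{-7/8}$. Duhamel's formula and \eqref{strich} give $\||D|^{11/4}v\|_{L^4(0,T;L^\infty)}\le CR^{-7/8}$.

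Let $v_N$, $N=1,2,4,\dots$, be the Littlewood--Paley pieces of $v$. By the last estimate, Bernstein's inequality and the $H^6$ bound,
$$\|[v_N]_3\|_{L^4(0,T;L^\infty)}\le C\min\{N^{1/4}R^{-7/8},\,N^{-5/2}\}.$$
The low frequency part contributes at most $CR^{-3/2}$. Summing over $N$ we get $\|[v]_3\|_{L^4(0,T;L^\infty)}\le CR^{-35/44}$. Since $35/44>7/9$, summation over dyadic $R$ completes the proof.
\end{proof}

\subsection{End of the proof}
Let $U_j=(u_j,\dots,\px^nu_j)$. The difference $w$ solves $Lw=0$ with the bounded coefficients
$$a_k=\int_0^1(\partial_kF)\big(sU_1+(1-s)U_2\big)\,ds .$$
Put $c_k=\partial_kF(0)$. By Theorem \ref{thm2} it suffices to verify \eqref{coef} and \eqref{expdec}. For the latter we apply Proposition \ref{persist} to $w(t)$ if $m$ is odd and to $w(T-t)$ if $m$ is even. In both cases the leading term has the required sign, and the initial value has the required decay.

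\begin{itemize}
\item In case (a) we have $c_k=0$. By \eqref{interp}, $|a_k|\le C(|U_1|+|U_2|)\le C\jx^{-\sigma}$ with $\sigma=3p/(2p+2)>1$. This gives \eqref{coef}, and also \eqref{f} with $g_{ij}=0$ and $h=0$.

\item In case (b) we have $a_4=0$ and $|a_k|\le C([u_1]_3+[u_2]_3)$. The first part of Lemma \ref{dawson} gives \eqref{coef}. The second part gives \eqref{f} with $g_{ij}=0$ and $\sigma=28/27$.

\item In case (c) we take $f=0$ and $g_{ij}=\pm\int_0^1(\partial_{y_i}\partial_{y_j}G)(sU_1+(1-s)U_2)\,ds$, the sign depending only on the direction of time. These functions have the required regularity, because $\partial_tu_1,\partial_tu_2\in C([0,T];H^m)$ by the equation. To check \eqref{coef}, let $\chi_\nu$ be the integer translates of a function in $C_0^\infty$ equal to $1$ on $I_0$. We have
$$\Big|\frac d{dt}\|\chi_\nu u_j\|_{H^{2m}}^2\Big|\le C\|\chi_\nu u_j\|_{H^{3m}}\|\chi_\nu\partial_tu_j\|_{H^m}.$$
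Integrating in $t$ and summing over $\nu$, we get $\sum_\nu\sup_t\|u_j\|^2_{H^{2m}(I_\nu)}<\infty$. Since $F$ involves derivatives of order at most $2m-1$, we have $|a_k-c_k|\le C([u_1]_{2m-1}+[u_2]_{2m-1})$. Hence $|a_k-c_k|\le\gamma_\nu$ on $[0,T]\times I_\nu$ with $(\gamma_\nu)\in\ell^2$.
\end{itemize}

This proves the first assertion. Now assume \eqref{L2data}. At $t=0$ and $t=T$, \eqref{interp} gives $\|w\|_{H^m(I_\nu)}\le C\|w\|_{L^2(I_\nu)}^{1-m/(p+1)}$, and the exponent is larger than $1/2$. Hence $w(0),w(T)\in X^m_{a/2}$. Since $T_p(a/2,a/2)<2^p(\kappa/a)^n\le T$, the first assertion applies. \qed

\begin{remark}\label{remopt}
The exponent is optimal for the nonlinear equations themselves. Let $u_1,u_2$ satisfy (a), (b) or (c), orient time as above, and suppose that $w(0)$ has compact support. For local existence with smooth decaying data see \cite{KPV2}. By Proposition \ref{persist} and \eqref{interp}, $v=e^{\lambda x}w\in C([0,T];H^p)$. Put $\|v\|_{s,\lambda}=\|(\lambda^2+D^2)^{s/2}v\|$. The inequality $(-1)^m\Re(i\xi-\lambda)^p\le-\lambda(\lambda^2+\xi^2)^m+C\lambda^p$ and the boundedness of the $a_k$ give
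$$\frac12\frac d{dt}\|v\|_{m,\lambda}^2\le(C-\lambda)\|v\|_{n,\lambda}^2+C\lambda^p\|v\|_{m,\lambda}^2 .$$
Hence $\|v(t)\|_{m,\lambda}\le e^{C'\lambda^p}$ for large $\lambda$. As in Step 1 of Section \ref{sec6}, there is $a>0$ such that $w(t)\in X^m_a$ for all $t\in[0,T]$.
\end{remark}

\section{Proof of Theorem \ref{thm3}}\label{sec8}

We write $L_0=\partial_t+\px^p$.

\subsection{The constant}
For $0\le\omega\le\pi/n$ put
$$z_0=\Big(\frac\kappa A\cos\frac{\pi+\omega}p\Big)^ne^{in(\pi+\omega)/p},\qquad z_1=\Big(\frac\kappa B\cos\frac\omega p\Big)^ne^{in\omega/p}.$$
We have $\Im z_1=0<\Im z_0$ at $\omega=0$, and $\Im z_0=0<\Im z_1$ at $\omega=\pi/n$. Fix an intermediate $\omega$ for which $T'=z_1-z_0$ is real. Then $T'\cos\omega=\Re(e^{-i\omega}(z_1-z_0))$ equals the expression in braces in \eqref{Tp}, so $T'\ge T_p(A,B)\ge T$. Moreover $\kappa\Re z_0^{-1/n}=A$ and $\kappa\Re z_1^{-1/n}=B$. Thus $z=(T/T')z_0$ satisfies
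$$\Im z>0,\qquad\kappa\Re z^{-1/n}\ge A,\qquad\kappa\Re(T+z)^{-1/n}\ge B .$$

The function $\Theta_0=-\kappa(t+z)^{-1/n}x^q$ solves $\partial_t\Theta_0+(\px\Theta_0)^p=0$ for $x>0$. Let $\Theta$ be smooth, equal to $\Theta_0-p\log x$ for $x\ge2$ and to $x$ for $x\le1$. Put $u=e^\Theta$ and $a_0=-L_0u/u$. For $x\ge2$ we have $\Theta_t+\Theta_x^p=O(1)$. Every other term of $L_0u/u$ is a product of $l\le n$ derivatives of $\Theta$ of total order $p$, and is therefore $O(x^{lq-p})=O(1)$. So $a_0$ is bounded. Finally, for $x\ge2$,
$$[u]_s\le C_sx^{s/n-p}\exp\big(-\kappa\Re(t+z)^{-1/n}x^q\big),$$
which gives all the required decay properties. This proves (i).

\subsection{The decay of the coefficients}
Let $d=n-k\ge1$, so that $\beta=(1-2\sigma)/(2d+1)$. The assumption on $\sigma$ is equivalent to $\beta>1/n$. We put
$$x_j=j^{2/(1+\beta)},\qquad\ell_j=x_{j+1}-x_j,\qquad\lambda_j=x_j^\beta .$$
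As $j\to\infty$,
\begin{equation}\label{scales}
\ell_j\asymp x_j^{(1-\beta)/2},\qquad\lambda_{j+1}-\lambda_j\asymp\ell_j^{-1},\qquad\lambda_j^d/\ell_j\asymp x_j^{-\sigma}.
\end{equation}
Let $\mu_j^0=\lambda_j\exp((-1)^ji\pi/(2p))$. Then $\tau_j=(\mu_j^0)^p$ is purely imaginary. Let $\varepsilon_j=(-1)^jiK_3\lambda_j^d/\ell_j$, where $K_3>0$.

For $l=j,j+1$ and large $j$, the implicit function theorem, applied to $\mu/\mu_l^0$, provides a root of $\mu^p-\varepsilon_j\mu^k=\tau_l$ of the form
$$\mu_{j,l}=\mu_l^0+\frac{\varepsilon_j}p(\mu_l^0)^{-d}(1+o(1)),\qquad j\to\infty .$$
The real part of the correction is $\pm K_3(p\ell_j)^{-1}(\sin\frac{d\pi}{2p}+o(1))$, with the sign $+$ for $l=j$ and $-$ for $l=j+1$. By \eqref{scales} we can fix $K_3$ such that, for all large $j$,
$$\delta_j:=\ell_j\Re(\mu_{j,j}-\mu_{j,j+1})\ge20 .$$

Choose a smooth function $\mu_j(x)$, equal to $\mu_{j-1,j}$ for $x\le x_{j-1}+0.9\,\ell_{j-1}$ and to $\mu_{j,j}$ for $x\ge x_j$, with $|\px^r(\mu_j-\mu_j^0)|\le C_r\ell_j^{-1-r}$. Define
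$$v_j=C_j\exp\Big(\tau_jt-\int_{x_j}^x\mu_j(y)\,dy\Big),$$
where the constants $C_j>0$ are chosen successively so that $|v_j|=|v_{j+1}|$ at the midpoint of $[x_j,x_{j+1}]$. On this interval we use the variable $s=(x-x_j)/\ell_j$. Then
\begin{equation}\label{ratio}
|v_{j+1}/v_j|=e^{\delta_j(s-1/2)},\qquad0\le s\le0.9 .
\end{equation}
Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=1$ for $s\le0.7$ and $\chi=0$ for $s\ge0.8$. For $j\ge j_0$, with $j_0$ large, we set
$$u=\chi(s)v_j+\chi(1-s)v_{j+1}\qquad\text{on }[x_j,x_{j+1}].$$
This function is smooth, because $u=v_j$ near $x_j$.

Let $U=|v_j|$ for $s\le1/2$ and $U=|v_{j+1}|$ for $s\ge1/2$. By \eqref{ratio},
$$|\px^ru|\le C_r\lambda_j^rU,\qquad|L_0u|\le C\lambda_j^n\ell_j^{-1}U .$$
The function $U$ is continuous and independent of $t$, and $(\log U)'\le-cx^\beta$. This gives the asserted decay of $u$ and its derivatives.

Where $|s-1/2|<0.1$ we have $L_0u+\varepsilon_j(-\px)^ku=0$, and we put $a_k=(-1)^k\varepsilon_j$. Where $|s-1/2|\ge0.1$, one of the two terms of $u$ dominates by \eqref{ratio}, and $|\px^ku|\ge\frac12\lambda_j^kU$. There we put $a_k=-L_0u/\px^ku$. In both regions $|a_k|\le C\lambda_j^d/\ell_j\le Cx^{-\sigma}$. We take $a_0=0$ for $x\ge x_{j_0}$.

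Finally we continue $u$ smoothly to $x<x_{j_0}$ in the form $\exp(\tau_{j_0}t+\Theta(x))$, with $\Theta=x$ for $x\le0$. In this region we put $a_k=0$ and $a_0=-L_0u/u$, which is bounded. Then $Lu=0$ everywhere. Since $1+\beta>q$, the function $u$ has all the properties stated in (ii). \qed

\end{document}
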